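\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Sampling Unlabeled Chordal Graphs\\ by Deleting and Restoring Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\'ebert-Johnson and Lokshtanov proved that a uniformly random unlabeled chordal graph on $n$ vertices can be generated with $O(n^7)$ arithmetic operations in expectation. We give a short proof of their theorem, based on two observations: (1) if an automorphism $\pi$ maps a set $T$ of $t$ vertices to a disjoint set, then the graph can be recovered from $\pi$, the subgraph outside $T$, and $t^2$ further bits, and (2) each additional vertex multiplies the number of labeled chordal graphs by an exponential factor. These reduce the problem to ordinary labeled sampling, and graphs with a prescribed automorphism never have to be counted. Separately, we replace the known labeled sampler by an elementary one. This removes the dependence on earlier counting algorithms and lowers the bound to $O(n^2\log n)$.
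\end{abstract}

\section{Introduction}

\emph{Chordal} graphs are the graphs in which every induced cycle is a triangle. They have been studied since the 1950s and are the input to many algorithms, so it is natural to ask for random chordal graphs on which to try out programs and conjectures.

For labeled graphs, H\'ebert-Johnson, Lokshtanov, and Vigoda~\cite{HLV} solved both the counting problem and the uniform sampling problem with $O(n^7)$ arithmetic operations. Erasing the labels from their output does not give a uniform unlabeled graph, since a graph $G$ then appears with probability proportional to $1/|\Aut(G)|$. H\'ebert-Johnson and Lokshtanov~\cite{HL} overcame this and proved the following theorem, of which we give a much shorter proof.

\begin{theorem}[\cite{HL}]\label{thm:main}
Given $n\ge 1$, a randomized algorithm can output an exactly uniform unlabeled chordal graph on $n$ vertices with an expected number of $O(n^7)$ arithmetic operations.
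\end{theorem}

The proof in~\cite{HL} has two long parts. One rebuilds the dynamic program of~\cite{HLV} so that it counts the chordal graphs with a given automorphism $\pi$, in time exponential in the number of points that $\pi$ moves. The other shows that such graphs are rare, using a case analysis together with the theorem of Bender, Richmond, and Wormald~\cite{BRW} that almost all chordal graphs are split. Our proof uses neither part. It takes from~\cite{HLV} only the statement about labeled graphs, which~\cite{HL} also assumes, and it is complete by the end of Section~\ref{sec:unlabeled}. As a by-product, our bound still holds after conditioning on the output graph, a property asked for in the conclusion of~\cite{HL}.

In Section~\ref{sec:labeled} we show that even the result of~\cite{HLV} can be avoided. This leaves only textbook facts about chordal graphs as prerequisites, and it improves the exponent.

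\begin{theorem}\label{thm:fast}
Given $n\ge 1$, an exactly uniform labeled chordal graph on $n$ vertices, and likewise an exactly uniform unlabeled one, can be generated with an expected number of $O(n^2\log n)$ arithmetic operations.
\end{theorem}

Like~\cite{HL}, we work in the framework of Dixon and Wilf~\cite{DW}, who obtain an unlabeled graph by sampling a labeled graph together with one of its automorphisms. We also use the idea of Wormald~\cite{Wormald} that exact counts can be replaced by upper bounds if the algorithm is allowed to restart. More recently, Sun~\cite{Sun} extended the dynamic program of~\cite{HLV} to count unlabeled chordal graphs exactly in time $n^{O(\sqrt n)}$. On the enumerative side, Pr\"omel~\cite{Promel} showed that in a class closed under induced substructures, a suitable growth condition on the labeled counts forces almost all members to be asymmetric. Our argument can be seen as an algorithmic version of this principle.

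\subsection{Methods}

Suppose we want a random chordal graph with automorphism $\pi$. We set aside $t$ vertices, forming a set $T$ that is disjoint from $\pi(T)$, and sample an \emph{unconstrained} labeled chordal graph on the other $n-t$ vertices. We then restore $T$. The symmetry dictates all but $t^2$ of the missing adjacencies, and we decide those by flipping coins. If the result is not chordal or does not have $\pi$ as an automorphism, we start over.

Such an attempt usually fails, but it is rarely called for. Deleting $t$ vertices divides the number of chordal graphs by $2^{\Omega(tn)}$, which outweighs both the coins and the number of choices for $\pi$. It suffices to take $t=1$ when $\pi$ moves few points and $t=\lceil\sqrt n\rceil$ when it moves many.

\section{Preliminaries}

Let $[n]=\{1,\ldots,n\}$, with $[0]=\emptyset$. As in~\cite{HLV,HL}, we count arithmetic operations on integers with polynomially many bits. Drawing a uniform integer from a given range counts as one operation. We make no attempt to optimize constant factors.

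\subsection{Permutations and labeled graphs}

A permutation $\pi\in S_n$ \emph{moves} $v$ if $\pi(v)\ne v$. It acts on pairs by $\pi(\{u,v\})=\{\pi(u),\pi(v)\}$. It belongs to $\Aut(G)$, for a graph $G$ on $[n]$, if every pair $e$ is an edge exactly when $\pi(e)$ is. An \emph{unlabeled graph} on $n$ vertices is an isomorphism class of graphs on $[n]$, and we output it by giving any representative.

\subsection{Chordal graphs and related notions}

Let $\C_n$ be the set of chordal graphs on $[n]$, and let $c_n=|\C_n|$. Induced subgraphs of chordal graphs are chordal. We regard the empty set as a clique. A \emph{construction ordering} of a graph is an ordering of its vertices in which the earlier neighbors of each vertex form a clique; this is the reverse of a perfect elimination ordering.

\begin{proposition}[\cite{FG,TY}]\label{prop:order}
A graph is chordal if and only if it has a construction ordering. Chordality of an $n$-vertex graph can be tested in $O(n^2)$ time.
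\end{proposition}

In particular, joining a new vertex to a clique preserves chordality. So does partitioning the vertices into a clique and an independent set and placing arbitrary edges between the two, since we can list the clique first. The graphs of this last kind are the \emph{split} graphs.

\begin{proposition}[{\cite[Theorem 1.1]{HLV}}, with $\omega=n$]\label{prop:labeled}
Using $O(n^7)$ arithmetic operations, one can compute $c_n$ and generate a uniformly random member of $\C_n$.
\end{proposition}

\section{Sampling unlabeled chordal graphs}\label{sec:unlabeled}

In this section we prove Theorem~\ref{thm:main}. The case $n=1$ is trivial, so let $n\ge2$. Following~\cite{DW,Wormald}, consider the set
\[
\Gamma=\{(\pi,G): G\in\C_n,\ \pi\in\Aut(G)\}.
\]
The isomorphism class of $G$ consists of $n!/|\Aut(G)|$ labeled graphs, each with $|\Aut(G)|$ automorphisms. Every class therefore accounts for exactly $n!$ pairs, and it is enough to sample uniformly from $\Gamma$.

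\subsection{Algorithm for sampling unlabeled chordal graphs}

Let $s=\lceil\sqrt n\rceil$. For $0\le\mu\le n$, define the number $t=t(\mu)$ of vertices to delete, and a weight $B_\mu$, by
\begin{equation}\label{eq:weights}
t=\begin{cases}
0&\text{if }\mu=0,\\
1&\text{if }0<\mu<3s,\\
s&\text{if }\mu\ge 3s,
\end{cases}
\qquad\qquad
B_\mu=\frac{n!}{(n-\mu)!}\cdot c_{n-t}\cdot 2^{t^2}.
\end{equation}
Let $B=B_0+\cdots+B_n$, and note that $B_0=c_n$.

Suppose $\pi$ moves exactly $\mu$ points. We construct a set $T_\pi$ of size $t$ that is disjoint from its image under $\pi$. Starting from $T=\emptyset$, repeat the following $t$ times: add to $T$ the smallest moved point outside $T\cup\pi(T)\cup\pi^{-1}(T)$. Such a point exists because at most $3(t-1)<\mu$ points are excluded, and adding it preserves $T\cap\pi(T)=\emptyset$.

Now write $T=T_\pi$, and let $P_\pi$ be the set of pairs $e$ such that both $e$ and $\pi(e)$ meet $T$. These are the pairs with one end in each of the disjoint sets $T$ and $\pi^{-1}(T)$, so $|P_\pi|=t^2$. Given a graph $H$ on $[n]\setminus T$ and a set $F\subseteq P_\pi$, let $G_\pi(H,F)$ be the graph on $[n]$ in which a pair $e$ is an edge if and only if
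\[
\begin{cases}
e\in E(H)&\text{when $e$ avoids $T$},\\
\pi(e)\in E(H)&\text{when $e$ meets $T$ and $\pi(e)$ avoids $T$},\\
e\in F&\text{when $e\in P_\pi$}.
\end{cases}
\]

The sampler is Algorithm~\ref{alg:main}. To \emph{restart} means to return to Step~\ref{st:mu}, and each pass from that step is an \emph{iteration}.

\begin{algorithm}[ht]
\caption{Sampling an unlabeled chordal graph on $n$ vertices}\label{alg:main}
\begin{algorithmic}[1]
\State Compute $B_0,\ldots,B_n$ and $B$\label{st:setup}
\State Choose $\mu$ with probability $B_\mu/B$\label{st:mu}
\State Choose a uniform $\mu$-element set $M\subseteq[n]$ and a uniform permutation $\pi$ of $M$\label{st:pi}
\State Restart if $\pi$ fixes a point of $M$; otherwise extend $\pi$ to $[n]$ by the identity
\State Choose a uniform chordal graph $H$ on $[n]\setminus T_\pi$\label{st:H}
\State Choose a uniform subset $F\subseteq P_\pi$, and let $G=G_\pi(H,F)$
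\State If $(\pi,G)\in\Gamma$, accept this pair and return $G$ without labels; otherwise restart
\end{algorithmic}
\end{algorithm}

\subsection{Correctness of Algorithm~\ref{alg:main}}

\begin{lemma}\label{lem:uniform}
In a single iteration, each pair $(\pi,G)\in\Gamma$ is accepted with probability exactly $1/B$.
\end{lemma}

\begin{proof}
Let $\pi$ move $\mu$ points, and let $t=t(\mu)$. To obtain $\pi$, the algorithm must choose this value of $\mu$, followed by one particular outcome among the $n!/(n-\mu)!$ outcomes of Step~\ref{st:pi}.

The first and third cases in the definition of $G_\pi(H,F)$ show that $G_\pi(H,F)=G$ is possible only for $H=G-T_\pi$ and $F=E(G)\cap P_\pi$. This choice does give $G$, because $\pi\in\Aut(G)$ ensures that the second case also agrees with $G$. Moreover, $G-T_\pi$ is chordal, so it is one of the $c_{n-t}$ outcomes of Step~\ref{st:H}. The probability of accepting $(\pi,G)$ is therefore
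\[
\frac{B_\mu}{B}\cdot\frac{(n-\mu)!}{n!}\cdot\frac1{c_{n-t}}\cdot\frac1{2^{t^2}}=\frac1B.\qedhere
\]
\end{proof}

Thus an iteration succeeds with probability $\rho=|\Gamma|/B>0$. The probability that the algorithm stops in iteration $i$ and returns a given unlabeled chordal graph is $(1-\rho)^{i-1}n!/B$. Hence the output is uniform, and the number of iterations has mean $1/\rho$ and is independent of the output.

\subsection{Running time of Algorithm~\ref{alg:main}}

It remains to bound $1/\rho$. All we need is that $c_m$ grows quickly.

\begin{lemma}\label{lem:growth}
For all sufficiently large $m$, we have $c_{m+1}\ge 2^{m/5}c_m$.
\end{lemma}

\begin{proof}
Let $q=2^{m/5+1}$, and call a graph in $\C_m$ \emph{poor} if it has at most $q$ cliques. To specify a poor graph, choose a construction ordering and then add the vertices in that order, joining each to a clique of the graph built so far. The graph built so far is an induced subgraph of a poor graph, so there are at most $q$ choices at each step. Hence there are at most $m!\,q^m=2^{m^2/5+O(m\log m)}$ poor graphs. On the other hand, the split graphs on a fixed partition into parts of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ show that $c_m\ge2^{\lfloor m^2/4\rfloor}$.

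So for large $m$, at least half of the graphs in $\C_m$ have more than $q$ cliques. Joining the vertex $m+1$ to any clique of any of these graphs gives a member of $\C_{m+1}$, and no member arises twice. Therefore $c_{m+1}\ge qc_m/2$.
\end{proof}

\begin{lemma}\label{lem:B}
We have $B=O(c_n)$.
\end{lemma}

\begin{proof}
We may assume $n$ is large. Let $1\le\mu\le n$ and $t=t(\mu)$. Then $1\le t\le s$. We also have $\mu\le3st$, since either $t=1$ and $\mu<3s$, or $t=s$ and $\mu\le n\le s^2$. Applying Lemma~\ref{lem:growth} for $m=n-t,\ldots,n-1$ gives $c_n\ge2^{t(n-s)/5}c_{n-t}$, so
\[
\frac{B_\mu}{c_n}\le n^\mu\,2^{t^2}\,2^{-t(n-s)/5}\le\Big(n^{3s}\,2^{s}\,2^{-(n-s)/5}\Big)^t .
\]
The expression in parentheses is $2^{-n/5+O(\sqrt n\log n)}$, which is at most $1/n$ for large $n$. Summing over $\mu\ge1$ and adding $B_0=c_n$ yields $B\le2c_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
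We have seen that the output is uniform. Since $\Gamma$ contains $(\mathrm{id},G)$ for every $G\in\C_n$, the expected number of iterations is $B/|\Gamma|\le B/c_n=O(1)$. As $t$ takes at most three values, Step~\ref{st:setup} needs at most three calls to the counting algorithm of Proposition~\ref{prop:labeled}. Each iteration makes at most one call to the labeled sampler and uses $O(n^2)$ other operations. The expected total is therefore $O(n^7)$. Because the number of iterations is independent of the output, the same bound holds conditioned on any output.
\end{proof}

\begin{remark}
The argument also recovers, for large $n$, the bound $2^{-\Omega(\max\{\mu^2,n\})}$ of~\cite{HL} on the probability that a uniform $G\in\C_n$ has a given automorphism $\pi$ with $\mu\ge2$ moved points. Indeed, $T_\pi$ can be constructed with $t=\lceil\mu/10\rceil$, since $3(t-1)<\mu$. The probability is then at most $2^{t^2}c_{n-t}/c_n\le2^{-t(n-6t)/5}\le2^{-\mu n/150}$.
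\end{remark}

\section{Sampling labeled chordal graphs by rejection}\label{sec:labeled}

This section is not needed for the proof above. Its purpose is to replace Proposition~\ref{prop:labeled} by the following statement, from which Theorem~\ref{thm:fast} will follow.

\begin{theorem}\label{thm:trial}
There are integers $b_n=O(c_n)$ and a randomized procedure that, given $n\ge1$, uses $O(n^2\log n)$ arithmetic operations, computes $b_n$, and then either fails or returns a member of $\C_n$. Each member of $\C_n$ is returned with probability exactly $1/b_n$.
\end{theorem}

We encode chordal graphs by words from an explicit set of size $b_n$, draw a uniform word, and check whether it is the code of a graph. The encoding builds the graph outward from a maximum clique, as do the counting arguments in~\cite[Section~6]{HL}. That it wastes only a constant factor reflects the predominance of split graphs~\cite{BRW}, although we do not use that theorem. The possibility of basing a simple exact sampler on this predominance was raised in~\cite{HLV}.

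\subsection{Encoding chordal graphs}

\emph{Maximum cardinality search} lists the vertices of a graph by always taking next a vertex with the most listed neighbors. It runs in $O(n^2)$ time, and on a chordal graph it produces a construction ordering however ties are broken~\cite{TY}. One run finds a maximum clique $K$, since every clique consists of its last vertex and some earlier neighbors of that vertex. A second run can list $K$ first, since as long as only vertices of $K$ have been listed, the other vertices of $K$ are adjacent to all of them. Fixing the tie-breaking rules, we assign to each $G\in\C_n$ a maximum clique $K$ and a construction ordering that begins with $K$.

Let $k=|K|$ and $r=\max\{k-s,0\}$, where again $s=\lceil\sqrt n\rceil$. For $v\in[n]\setminus K$, let $A(v)$ be the set of earlier neighbors of $v$. Then $|A(v)|\le k-1$ because $K$ is maximum. Let $J$ be the set of those $v\in[n]\setminus K$ with $|A(v)|>r$.

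Define the \emph{parent} $p(v)$ to be the last vertex of $A(v)\setminus K$, or $0$ if there is none, and put $A(0)=K$. Since $A(v)$ is a clique and $K$ comes first,
\[
A(v)\setminus\{p(v)\}\subseteq A(p(v)).
\]
List $A(p(v))$ in increasing order of labels, and let $X(v)$ be the set of positions in this list that are occupied by $A(v)\setminus\{p(v)\}$. The \emph{code} of $G$ consists of $K$, $J$, and the pairs $(p(v),X(v))$ for $v\in[n]\setminus K$. These pairs $(p,X)$ obey the following rules.
\begin{enumerate}
\item If $v\in J$, then $0\le p\le n$, $X\subseteq[k]$, and $|X|\ge r$.
\item If $v\notin J$, then either $p=0$ and $X\subseteq[k]$, or $p\in J$ and $X\subseteq[k-1]$, or $p\in[n]\setminus J$ and $X\subseteq[r]$.
\end{enumerate}

A \emph{word} is any choice of disjoint sets $K\ne\emptyset$ and $J$ in $[n]$, together with a pair obeying these rules for each $v\in[n]\setminus K$. If $|K|=k$ and $|J|=j$, the numbers of pairs allowed by the two rules are
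\[
h_k=(n+1)\sum_{i=r}^k\binom ki
\qquad\text{and}\qquad
\lambda_{k,j}=2^k+j2^{k-1}+(n-j)2^r .
\]
Thus the number of words with these parameters, and the total number of words, are
\[
w_{k,j}=\binom nk\binom{n-k}{j}h_k^{\,j}\,\lambda_{k,j}^{\,n-k-j}
\qquad\text{and}\qquad
b_n=\sum_{k=1}^n\sum_{j=0}^{n-k}w_{k,j}.
\]

\subsection{Bound on the number of words}

\begin{lemma}\label{lem:words}
We have $b_n=O(c_n)$.
\end{lemma}

\begin{proof}
Assume $n$ is large, and let $D=\binom n{\lfloor n/2\rfloor}2^{n^2/4}$. We show that $c_n=\Omega(D)$ and $b_n=O(D)$.

For the first bound, let $k=\lfloor n/2\rfloor$. Consider the split graphs formed from a clique of size $k$ and an independent set whose vertices each have at most $k-2$ neighbors. Such a graph has only one clique of size $k$, so it determines its partition. Hence
\[
c_n\ge\binom nk(2^k-k-1)^{n-k}=(1-o(1))\binom nk2^{\lfloor n^2/4\rfloor}=\Omega(D).
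\]

For the second bound, write $m=n-k$. A set $X$ allowed by the first rule omits at most $s$ elements of $[k]$, so $h_k\le(n+1)^{s+1}$. Also $\lambda_{k,j}\le(n+1)2^k$. If $k<2n/5$, then
\[
w_{k,j}\le4^n\big((n+1)^{s+1}2^k\big)^m\le2^{6n^2/25+O(n^{3/2}\log n)}.
\]
Since $6/25<1/4$, these terms contribute $o(D)$ in total.

Now let $k\ge2n/5$, so that $r=k-s$. Then
\[
\lambda_{k,j}\le2^k\big(1+j/2+n2^{-s}\big)\le2^k(3/2)^j\big(1+n2^{-s}\big),
\]
and $(1+n2^{-s})^n\le2$ for large $n$. Using $\binom mj\le n^j$, we get
\[
w_{k,j}\le2\binom nk2^{km}\Big(nh_k\,2^{-k}(3/2)^m\Big)^j .
\]
Here $nh_k=2^{O(\sqrt n\log n)}$, while $2^{-k}(3/2)^m\le(27/32)^{n/5}$ because $k\ge2n/5$ and $m\le3n/5$. So the expression raised to the power $j$ is at most $1/2$ for large $n$, and
\[
\sum_jw_{k,j}\le4\binom nk2^{k(n-k)}\le4D\cdot2^{-(k-n/2)^2}.
\]
Summing over $k$ gives $O(D)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:trial} and~\ref{thm:fast}}

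\begin{proof}[Proof of Theorem~\ref{thm:trial}]
With Pascal's triangle and repeated squaring, all $w_{k,j}$ and $b_n$ can be computed in $O(n^2\log n)$ operations. To draw a uniform word, choose $(k,j)$ with probability $w_{k,j}/b_n$, choose $K$ and $J$ uniformly, and choose each pair $(p(v),X(v))$ uniformly among those allowed. This takes $O(n^2)$ operations.

Next, try to decode the word. Put $A(0)=K$. Whenever $A(p(v))$ is known and $A(v)$ is not, let $A(v)$ consist of the elements of $A(p(v))$ in the positions $X(v)$, together with $p(v)$ if $p(v)\ne0$. Fail if a position is out of range or if $A(v)$ is never determined for some $v\in[n]\setminus K$. Otherwise, form the graph $G$ by making $K$ a clique and joining each $v\in[n]\setminus K$ to $A(v)$. Return $G$ if it is chordal and its code is the word that was drawn, and fail otherwise. This also takes $O(n^2)$ operations.

The code of a chordal graph is a word, and decoding it gives back that graph. Hence a given $G\in\C_n$ is returned precisely when its code is drawn, which has probability $1/b_n$. Lemma~\ref{lem:words} completes the proof.
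\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
For labeled graphs, repeat the procedure of Theorem~\ref{thm:trial} until it succeeds. The expected number of attempts is $b_n/c_n=O(1)$.

For unlabeled graphs, run Algorithm~\ref{alg:main} with $b_{n-t}$ in place of $c_{n-t}$ in~\eqref{eq:weights}. In Step~\ref{st:H}, call the procedure once on $n-t$ vertices and restart if it fails. Each $H$ now has probability $1/b_{n-t}$, so the calculation in Lemma~\ref{lem:uniform} again gives $1/B$. The weights have grown by at most a constant factor, so we still have $B=O(c_n)$ and $O(1)$ iterations in expectation. The setup and each iteration use $O(n^2\log n)$ operations.
\end{proof}

\section{Conclusion}

Section~\ref{sec:unlabeled} uses very little about chordal graphs. The same algorithm samples unlabeled graphs in expected polynomial time from any class that is closed under isomorphism and induced subgraphs, provided that (1) recognition, labeled counting, and labeled sampling take polynomial time, and (2) the labeled counts are positive and satisfy $c_{m+1}\ge2^{\varepsilon m}c_m$ for some fixed $\varepsilon>0$ and all large $m$. For bipartite graphs, one of the classes proposed in~\cite{HL}, condition (2) holds with $\varepsilon=1/2$, because a new vertex may be joined to any subset of the larger side. So there too the unlabeled problem reduces to the labeled one. Our algorithms rely on restarting, and they leave open whether unlabeled chordal graphs can be sampled exactly in worst-case polynomial time.

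\end{document}
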